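\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=5.9in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pone}{\mathbf{P}^{1}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ev}{\operatorname{ev}}

\title[The rate of approximation of sections]{The rate of approximation of sections over real and complex curves}
\author{Claude}
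\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Holomorphic sections of a rationally connected fibration over a real or
complex curve are limits of algebraic sections, and the known degree bound
is polynomial in the inverse error \(1/\varepsilon\). We prove that the
optimal degree has order \(\log(1/\varepsilon)\). On a compact subset \(K\)
of the domain \(\Omega\), with prescribed finite jets and arbitrary singular
fibers, the coefficient of the logarithm is at most
\(\gamma\capa(K,\Omega)\), where \(\gamma\) is defined by rational curves in
the fibers. A generic section requires a positive multiple of the same
capacity. The two bounds coincide for flag varieties, for complete
intersections of large index, and for very general Fano hypersurfaces of
index one or two and dimension at least three.
\end{abstract}
\maketitle

\section{Introduction}

Benoist and Wittenberg asked whether rationally connected varieties over
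function fields of real and complex curves have the tight approximation
property \cite[Question~3.6]{BW}. Wu proved that they do
\cite[Theorem~1]{Wu}. He also showed that an error \(\varepsilon\) can be
reached with degree \(O(\varepsilon^{-A})\) for some \(A>0\)
\cite[Theorem~5]{Wu}. We determine the true order of the degree for all
such varieties, and its exact coefficient for many of them.

Let \(k=\R\) or \(\C\), let \(B\) be a smooth projective geometrically
integral curve over \(k\), and put \(\Sigma=B(\C)\). Let
\(p\colon\cX\to B\) be flat and projective, with \(\cX\) smooth and with
smooth geometrically rationally connected generic fiber \(X\) of dimension
\(n\geq1\). Fix an ample line bundle \(H\) on \(\cX\) and write
\(\deg s=\deg s^*H\). Let \(\Omega\subsetneq\Sigma\) be a nonempty open set
and let \(K\subset\Omega\) be compact. Over \(\R\), we require that
\(\Omega\) contain \(B(\R)\), that \(\Omega\) and \(K\) be invariant under
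conjugation, and that holomorphic sections be equivariant. The capacity of
the condenser \((K,\Omega)\) is
\[
 \capa(K,\Omega)=\inf\Bigl\{\frac1{2\pi}\int_\Omega|d\varphi|^2:\
 \varphi\in C_c^\infty(\Omega),\ \varphi\geq1\text{ near }K\Bigr\}.
\]
For concentric disks of radii \(r<R\) it equals \(1/\log(R/r)\).

Let \(y\) be a point of a smooth complex variety \(Y\) polarized by \(H\),
and let \(m\geq1\). An \emph{\(m\)-curve at \(y\)} is a morphism
\(g\colon\Pone\to Y\) that is constant with value \(y\) on the subscheme
\(m[0]\) and satisfies \(H^1(\Pone,g^*T_Y(-m-1))=0\). Thus a \(1\)-curve is
a very free curve through \(y\). Put
\[
 \gamma(Y,y)=\inf\Bigl\{\frac{\deg g^*H}{m}:\ m\geq1,\
 g\text{ is an \(m\)-curve at }y\Bigr\}.
\]
For a holomorphic section \(u\) over a connected \(\Omega\), let
\(\gamma(u)\) be the infimum of \(\gamma(X_b,u(b))\) over the
\(b\in\Omega\) with smooth fiber \(X_b\). In general, take the supremum
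over the components of \(\Omega\). The number \(\gamma(u)\) is bounded in
terms of \((p,H)\) alone.

\begin{theorem}\label{thm:main}
Let \(u\) be a holomorphic section of \(p\) over \(\Omega\). Fix finitely
many jets of \(u\) and an integer \(r\geq0\). There are algebraic sections
\(s_\varepsilon\) over \(k\) with these jets such that
\[
 d_{C^r(K)}(s_\varepsilon,u)\leq\varepsilon,\qquad
 \deg s_\varepsilon\leq
 \bigl(\gamma(u)\capa(K,\Omega)+o(1)\bigr)\log\frac1\varepsilon
 \quad(\varepsilon\to0).
\]
\end{theorem}

Both \(K\) and the jets may lie over singular fibers. To discuss sharpness,
let \(d(u,K,\varepsilon)\) be the least degree of an algebraic section over
\(k\) within uniform distance \(\varepsilon\) of \(u\) on \(K\), and put
\[
 \rho(u,K)=\limsup_{\varepsilon\to0}
 \frac{d(u,K,\varepsilon)}{\log(1/\varepsilon)}.
\]
Let \(\mu(Y,y)\) be the supremum of \(\operatorname{mult}_y(\tau)/q\) over
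all \(q\geq1\) and all nonzero \(\tau\in H^0(Y,H^q)\). Let \(\gamma(X)\) and
\(\mu(X)\) be the infima of \(\gamma(X_b,y)\) and \(\mu(X_b,y)\) over all
points of smooth fibers. By semicontinuity these are the values at a very
general point. Let \(a(X)>0\) be the infimum of the \(t\) for which
\(K_X+tH\) is big. We say that a \emph{generic} section has a property if
it holds on a dense \(G_\delta\) subset of the space \(\cS\) of holomorphic
sections over \(\Omega\), with its compact-open topology.

\begin{theorem}\label{thm:lower}
A generic section \(u\) over \(\Omega\) satisfies
\[
 \max\Bigl\{\mu(X),\frac n{a(X)}\Bigr\}\capa(K,\Omega)
 \leq\rho(u,K)\leq\gamma(X)\capa(K,\Omega).
\]
\end{theorem}

Hence, for every fibration, the order \(\log(1/\varepsilon)\) cannot be
lowered when the capacity is positive. The dependence on \((K,\Omega)\) is
also optimal, up to a factor depending only on \((X,H)\).

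\begin{theorem}\label{thm:exact}
A generic section satisfies \(\rho(u,K)=\gamma(X)\capa(K,\Omega)\) when the
very general fiber, polarized by \(H\), is one of the following.
\begin{enumerate}
\item A flag variety \(G/P\), where \(H\) has highest weight \(\lambda\).
Then \(\gamma(X)=\sum_\beta\langle\lambda,\beta^\vee\rangle\), the sum
being over Kostant's cascade of roots.
\item A smooth nonlinear complete intersection with \(H=\cO(1)\) and
\(-K_X=\iota H\), where \(\iota\geq(n+1)/2\). Then \(\gamma(X)=2\).
\item A very general hypersurface in \(\PP^{n+1}\) with \(H=\cO(1)\) and
\(-K_X=\iota H\), where \(\iota=1\) and \(n\geq3\), or \(\iota=2\) and
\(n\geq4\). Then \(\gamma(X)=n/\iota\).
\end{enumerate}
\end{theorem}

For example, identify \(\Pone(\R)\) with the unit circle. Consider a loop in
the real locus of a very general real quartic threefold that extends
holomorphically to \(R^{-1}<|z|<R\) with Zariski-dense image. Real rational
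curves of degree at most \(d\) approximate it within \(R^{-d/6+o(d)}\), and
for a generic loop the number \(6\) cannot be lowered. On any smooth cubic
threefold the corresponding number is \(4\).

We do not know whether the equality of Theorem~\ref{thm:exact} holds for
every fiber. For a general Fano hypersurface of index \(3\leq\iota\leq n/2\),
Theorem~\ref{thm:lower} and the very free curves of Coskun and Riedl
\cite{CR} only place the coefficient of the capacity between \(n/\iota\) and
\(\lceil(n+1)/\iota\rceil\).

The construction cuts \(\Sigma\) along finitely many circles. Near each
circle we take a family \(g_z\) of \(m\)-curves at \(u(z)\), and form
\(z\mapsto g_z(w(z)^N)\) for an annular coordinate \(w\). On the two sides
of the circle this is exponentially close to \(u\) and to a second section.
A weighted Cousin problem corrects the mismatch
(Proposition~\ref{prop:glue}). The cost of a circle is
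proportional to the flux of the condenser potential through it. Efficient
families \(g_z\) need not exist along a prescribed circle, because of
monodromy. We therefore let almost all of the flux be absorbed by thin
simply connected domains.

For \(\Pone\times\Pone\to\Pone\) over \(\C\), Theorem~\ref{thm:main} is
Walsh's theorem on rational approximation \cite[Chapter~IX]{Walsh}, whose
sharpness is due to Levin and Tikhomirov \cite{LT}. Qualitative
approximation was proved for rational varieties and homogeneous spaces in
\cite{BW}, and for rationally simply connected varieties over complex
function fields in \cite{BWcomplex}. The rationally connected case rests on
the disk replacement of Gournay \cite{Gournay} and of Du, Guo and Xie
\cite{DGX}, whose revised version treats complex fibrations with singular
fibers. A companion paper of Hu and Wu, announced in \cite[\S1]{Wu}, gives a
linear bound for the interpolation of jets over \(\C\). From this work we
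use only the following part of \cite[Theorem~1]{Wu}, in which the case
\(k=\C\) follows by viewing \(B\) over \(\R\).
\begin{itemize}
\item[(TA)] Every holomorphic section over an open set \(\Omega\) as above
is a locally uniform limit of algebraic sections over \(k\).
\end{itemize}

Sections~\ref{sec:prep}--\ref{sec:proof} prove Theorem~\ref{thm:main}.
Sections~\ref{sec:lower} and~\ref{sec:exact} prove
Theorems~\ref{thm:lower} and~\ref{thm:exact}.

\section{Sprays and families of rational curves}\label{sec:prep}

Write \(\sigma\) for conjugation on \(\Sigma\). A \(\C^n\)-valued function
is equivariant if \(f(\sigma z)=\overline{f(z)}\). When \(k=\C\), all
references to conjugation and to real points are to be omitted. Let
\(\cX^\circ\subset\cX_\C\) be the union of the smooth fibers. A holomorphic
section takes values in the submersion locus of \(p\), where the vertical
tangent bundle \(T_p\) is defined. The letter \(\BB\) denotes a ball about
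\(0\) in \(\C^n\), which we shrink as needed.

A \emph{spray} around a section \(v\) over \(U\) is a holomorphic map
\(\Phi\colon U\times\BB\to\cX(\C)\) over \(U\) with \(\Phi(z,0)=v(z)\). It is
\emph{regular} at \(z\) if its derivative in the second variable at
\((z,0)\) is an isomorphism onto \(T_{p,v(z)}\).

\begin{lemma}\label{lem:spray}
Let \(v\) be an equivariant holomorphic section over an invariant open set
\(U\subsetneq\Sigma\). Let \(U_0\Subset U\) be invariant and open, and let
\(D\) be an invariant effective divisor on \(\Sigma\) supported in \(U_0\).
There is an equivariant spray \(\Phi\) around \(v\) over \(U_0\), regular
outside a finite set, such that \(z\mapsto\Phi(z,\xi(z))\) agrees with \(v\)
on \(D\) for every holomorphic \(\xi\) with values in \(\BB\).
\end{lemma}

\begin{proof}
We may assume that \(U\) has finitely many components. The graph of \(v\)
is a Stein submanifold of \(p^{-1}(U)\). By Siu's theorem \cite{Siu} it has
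a Stein neighborhood in the submersion locus, which we intersect with its
conjugate. Choose a finite invariant set of nonreal points, disjoint from
\(D\) and meeting every component of \(U\). Cartan's Theorem~B gives
sections \(\theta_1,\ldots,\theta_n\) of \(T_p(-p^*D)\) on the neighborhood
whose values on the graph above this set are prescribed bases. Prescribe
conjugate bases at conjugate points, and average each \(\theta_j\) with its
conjugate. Let \(\Phi(z,\xi)\) be the image of \(v(z)\) under the time-one
flow of \(\sum\xi_j\theta_j\). The determinant of the \(\theta_j\) along
\(v\) has finitely many zeros in \(\overline{U_0}\). In relative
coordinates, \(\Phi(z,\xi)-v(z)\) is divisible by a local equation of \(D\).
\end{proof}

Let \(\cH_m\) be the scheme of \(m\)-curves in the fibers of \(\cX^\circ\).
Restriction of a morphism \(g\) to the divisor \(m[0]+[\infty]\) is smooth
where \(H^1(g^*T_p(-m-1))=0\), since this group contains the obstructions
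\cite[\S\S II.1 and II.3]{Kollar}. By base change to constant jets,
\[
 \ev\colon\cH_m\longrightarrow\cX^\circ\times_{B_\C}\cX^\circ,\qquad
 g\longmapsto(g(0),g(\infty)),
\]
is smooth. In particular the sets \(\{\gamma<c\}\) are Zariski open in
\(\cX^\circ\). They cover \(\cX^\circ\), because every point lies on a very
free curve \cite[IV.3.9 and IV.3.11]{Kollar}. Hence \(\gamma\) is bounded.

A \emph{bridge} of order \(m\) and degree \(e\) from a section \(v\) to a
section \(v'\) is a holomorphic lift \(z\mapsto g_z\) of \((v,v')\) to
\(\cH_m\) with \(\deg g_z^*H=e\).

\begin{lemma}\label{lem:bridge}
Let \(u\) be a holomorphic section over a connected open set \(\Omega'\).
Suppose that \(\gamma(X_b,u(b))<\gamma_1\) for some \(b\in\Omega'\) with
smooth fiber. There are a closed discrete set \(Z\subset\Omega'\) and
integers \(e,m,e_0\), with \(e<\gamma_1m\), that have the following
properties.
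\begin{enumerate}
\item Over every simply connected domain in \(\Omega'\setminus Z\) there is
a bridge of order \(m\) and degree \(e\) from \(u\) to some section.
\item Let \(\Gamma\subset\Omega'\setminus Z\) be a real-analytic Jordan
curve. If \(u'\) is a holomorphic section near \(\Gamma\), sufficiently
close to \(u\) uniformly on \(\Gamma\), then near \(\Gamma\) there is a
bridge of order one and degree \(e_0\) from \(u\) to \(u'\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(V\) be the Zariski closure of \(u(\Omega')\). It is irreducible. We
shall take \(Z=u^{-1}(V\setminus V^\circ)\) for a dense open
\(V^\circ\subset V\cap\cX^\circ\).

Choose an \(m\)-curve at \(u(b)\) of degree \(e<\gamma_1m\). On the
degree-\(e\) part of \(\cH_m\), the map \(g\mapsto g(0)\) has open image, so
this image contains the generic point of \(V\). Thus a finite \'etale cover
of some \(V^\circ\) lifts to \(\cH_m\). Over a simply connected domain,
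\(u\) lifts to this cover. This proves (1).

Put \(\kappa=\C(V)\). The generic point of \(V\) defines a
\(\kappa\)-point \(x\) of \(X_\kappa\). Over a field of Laurent series in
characteristic zero, every rational point of a smooth projective
geometrically rationally connected variety lies on a very free curve
defined over that field \cite[Theorem~1.4 and Remark~1.10]{KollarLocal}.
So the smooth \(\kappa\)-scheme of \(1\)-curves at \(x\) has a point over
\(\kappa((T))\). The component containing this point is geometrically
connected, since \(\kappa\) is algebraically closed in \(\kappa((T))\).
After shrinking \(V^\circ\), it spreads out to a smooth
\(V^\circ\)-scheme with nonempty connected fibers. A submersion with
nonempty connected fibers has a continuous section over a circle. We obtain
a continuous family of \(1\)-curves at \(u(z)\), for \(z\in\Gamma\).

Precompose these curves with \(t\mapsto t/(1+t^2)\). This gives a
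continuous lift of \((u,u)|_\Gamma\) to \(\cH_1\), of degree \(e_0\)
independent of \(\Gamma\). As \(\ev\) is a submersion, \((u,u')|_\Gamma\)
also lifts when \(u'\) is close to \(u\). The lift is a section of a
real-analytic submersion over \(\Gamma\). Approximate it by a real-analytic
section, and extend that section holomorphically to a neighborhood of
\(\Gamma\).
\end{proof}

\section{Equivariant gluing with weights}\label{sec:glue}

Let \(W\subset\Sigma\) be open with smooth nonempty boundary, and let
\(\cG(z,a)\leq0\) be its Green function, with singularity \(\log|z-a|\).
The \emph{extremal function} of a compact set \(K\subset W\) is the
potential \(h=\int\cG(\cdot,a)\,d\nu(a)\) of its equilibrium measure
\(\nu\). It satisfies \(-1\leq h\leq0\), it equals \(-1\) on \(K\) outside a
polar set, and \(\nu(K)=\capa(K,W)\). Riesz measures are normalized as
\(\Delta h/2\pi\). We use two standard facts about subharmonic functions
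converging in \(L^1_{\rm loc}\), say \(v_j\to v\)
\cite[Chapter~III]{Hormander}. Hartogs' lemma gives
\(\limsup\max_{K'}v_j\leq\max_{K'}v\) on each compact set \(K'\). The
envelope theorem gives \(\limsup v_j=v\) outside a polar set.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item For every harmonic function \(h_0\) on \(W\) and every finite
effective divisor \(D\) on \(W\), there is a holomorphic function \(Q\) on
\(W\) with
\[
 \log|Q|=h_0+\sum_{a\in D}\cG(\cdot,a)+O(1).
\]
The error is locally bounded, independently of \(h_0\) and \(D\).
\item Let \(h\) be a bounded subharmonic function on \(W\) that is harmonic
outside a compact set \(K\). There are holomorphic functions \(Q_L\) on
\(W\) such that \(L^{-1}\log|Q_L|\to h\) as \(L\to\infty\), in
\(L^1_{\rm loc}(W)\) and locally uniformly on \(W\setminus K\). They can be
taken equivariant if the data are invariant.
\end{enumerate}
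\end{lemma}

\begin{proof}
The obstruction to (1) with zero error is the class of the conjugate periods
in the compact group \(H^1(W,\R/2\pi\mathbf Z)\). By the Behnke--Stein
theorem, the conjugate periods of finitely many harmonic functions span
\(H^1(W,\R)\). A combination of these functions with bounded coefficients
removes the obstruction.

For (2), write \(h=h_0+\int\cG(\cdot,a)\,d\nu(a)\) with \(h_0\) harmonic.
Apply (1) to \(Lh_0\) and to divisors \(D_L\) on \(K\) with
\(D_L/L\to\nu\) weakly. In the invariant case use
\(Q_{L/2}\cdot\overline{Q_{L/2}\circ\sigma}\).
\end{proof}

Now let \(S\subset\Sigma\) be an invariant open set whose boundary is a
nonempty finite disjoint union of real-analytic Jordan curves
\(\Gamma_i\), disjoint from \(B(\R)\). Assume that these curves also bound
\(S'=\Sigma\setminus\overline S\). No \(\Gamma_i\) is invariant, since
\(\sigma\) would reverse its boundary orientation and so have a fixed point
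on it. Let \(K_1\subset S\) be an invariant smoothly bounded compact domain
meeting every component of \(S\), and let \(h\) be its extremal function in
\(S\). Let \(2\pi c_i>0\) be the outward flux of \(h\) through
\(\Gamma_i\). Then \(\sum c_i=\capa(K_1,S)\).

\begin{proposition}\label{prop:glue}
Let \(u\) and \(u'\) be equivariant holomorphic sections near
\(\overline S\) and \(\overline{S'}\). Suppose that near each \(\Gamma_i\)
there is a bridge of order \(m_i\) and degree \(e_i\) from \(u\) to \(u'\),
with conjugate bridges on conjugate curves. Let \(D\) be an invariant
effective divisor in \(S\), and let \(0<\delta<1\). For all large \(L\)
there is an algebraic section \(s\) over \(k\) that agrees with \(u\) on
\(D\), is within \(e^{-L}\) of \(u\) on \(K_1\), and satisfies
\[
 \deg s\leq(1+\delta)L\sum_i\frac{c_ie_i}{m_i}+O(1).
\]
\end{proposition}

\begin{proof}
\emph{The local families.}
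Lemma~\ref{lem:spray} gives sprays \(\Phi\) around \(u\) and \(\Phi'\)
around \(u'\) on neighborhoods of \(\overline S\) and \(\overline{S'}\), the
first adapted to \(D\). Pull back \(\ev\colon\cH_{m_i}\to
\cX^\circ\times_{B_\C}\cX^\circ\) by
\((z,x,y)\mapsto(\Phi(z,x),\Phi'(z,y))\), for \(z\) near \(\Gamma_i\). We
get a submersion, and the bridge is a section of it over \(x=y=0\). On a
Stein neighborhood of this section, lift the coordinate vector fields of
\(x\) and \(y\) by Cartan's Theorem~B. Their flows extend the section to
small \(x\) and \(y\). This gives a holomorphic map \(G_i(z,t,x,y)\) into
\(X_z\), defined for all \(t\in\Pone\). As a function of \(t\) it is
constant with value \(\Phi(z,x)\) on \(m_i[0]\), and its value at
\(\infty\) is \(\Phi'(z,y)\).

By reflection and the Hopf lemma, \(h\) extends harmonically across
\(\Gamma_i\) with \(dh\neq0\). Thus \(h=c_i\log|w_i|\) for a holomorphic
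annular coordinate \(w_i\) near \(\Gamma_i\). Choose \(G_i\) and \(w_i\) on
one curve of each conjugate pair, and use their conjugates on the other.
Fix \(\alpha>0\) so small that \(\{|h|\leq3\alpha\}\) is a union of disjoint
closed annuli on which all these maps are defined. We also require that
both sprays be regular where \(0<|h|\leq3\alpha\), and that \(D\) lie in
\(\{h<-3\alpha\}\). Put \(\beta=\delta\alpha/6\), and cover \(\Sigma\) by
\[
 U=\{h<-\alpha\},\qquad A=\{-3\alpha<h<3\beta\},\qquad
 U'=\Sigma\setminus\{h\leq\beta\}.
\]
The only overlaps are the collars \(C=U\cap A\) and \(C'=U'\cap A\). We drop
the index \(i\) when it is determined by the component of \(A\).

The sprays give relative coordinates over the closed collars. For small
\(x,y\) we can therefore write
\begin{equation}\label{eq:collars}
\begin{aligned}
 G(z,t,x,y)&=\Phi\bigl(z,x+t^m\phi(z,t,x,y)\bigr)
 &&(z\in C,\ |t|\text{ small}),\\
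 G(z,t,x,y)&=\Phi'\bigl(z,y+t^{-1}\phi'(z,t^{-1},x,y)\bigr)
 &&(z\in C',\ |t|\text{ large}).
\end{aligned}
\end{equation}
Here \(\phi\) and \(\phi'\) are holomorphic and equivariant. They are
bounded, as are their derivatives in \(x\) and \(y\).

\medskip
\emph{Splitting and weights.}
There are bounded linear operators \(P\colon H^\infty(C)\to H^\infty(U)\)
and \(R\colon H^\infty(C)\to H^\infty(A)\) with \(Pf-Rf=f\) on \(C\). To
construct them, take a smooth function \(\chi\) equal to \(0\) for
\(h\leq-5\alpha/2\) and to \(1\) for \(h\geq-3\alpha/2\). Let \(E\) be a
divisor of large degree supported outside \(\overline{U\cup A}\). Solve
\(\dbar v=f\dbar\chi\) with a fixed bounded right inverse
\(L^4\to W^{1,4}\subset C^0\) of \(\dbar\) on \(\cO_\Sigma(E)\). Then put
\(Pf=\chi f-v\) and \(Rf=(\chi-1)f-v\). Averaging makes \(P\) and \(R\)
commute with conjugation. Define \(P'\) and \(R'\) in the same way for
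\(U'\), \(A\) and \(C'\). These operators do not depend on \(L\).

Apply Lemma~\ref{lem:weights}(2) to \(h\) on \(\{h<4\beta\}\). For large
\(L\), the function \(Q=Q_L\) satisfies
\[
 \bigl|\log|Q|-Lh\bigr|\leq\beta L\quad\text{on }\overline A,\qquad
 |Q|\leq e^{-(1-\beta)L}\quad\text{on }K_1 .
\]
By the maximum principle, \(|Q|\leq e^{4\beta L}\) on \(U\cup A\). On the
\(i\)-th annulus substitute
\[
 t=w_i^{N_i},\qquad N_i=\lceil(1+\delta)c_iL/m_i\rceil .
\]
On \(C\) we have \(|t^m|\leq e^{(1+\delta)Lh}\) and \(\delta h<-6\beta\).
Consequently
\begin{equation}\label{eq:gain}
 |t^m/Q|\leq e^{-5\beta L}\quad\text{on }C.
\end{equation}
Moreover \(t\) on \(C\) and \(t^{-1}\) on \(C'\) are \(O(e^{-cL})\) for some
\(c>0\).

\medskip
\emph{Correction.}
Consider the real Banach space of equivariant pairs
\((f,f')\in H^\infty(C)^n\times H^\infty(C')^n\), with norm
\(\max\{e^{4\beta L}\|f\|_\infty,\|f'\|_\infty\}\). Put
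\[
 \xi=Q\,Pf,\qquad x=Q\,Rf,\qquad \xi'=P'f',\qquad y=R'f'.
\]
The suprema of these four functions are bounded by a fixed multiple of the
norm of \((f,f')\). On a ball of small fixed radius define
\[
 \mathcal T(f,f')=\bigl(Q^{-1}t^m\phi(z,t,x,y),\
 t^{-1}\phi'(z,t^{-1},x,y)\bigr).
\]
By \eqref{eq:gain}, both the size and the Lipschitz constant of
\(\mathcal T\) are \(O(e^{-\beta L}+e^{-cL})\). For large \(L\) it has a
fixed point, and there \(\|f\|_\infty=O(e^{-5\beta L})\).

At the fixed point, \(\xi=x+t^m\phi\) on \(C\) and
\(\xi'=y+t^{-1}\phi'\) on \(C'\). By \eqref{eq:collars}, the three sections
\[
 \Phi(z,\xi(z)),\qquad G(z,t(z),x(z),y(z)),\qquad \Phi'(z,\xi'(z))
\]
agree on the overlaps. They define an equivariant holomorphic section \(s\)
over \(\Sigma\), which is algebraic over \(k\) by GAGA. It agrees with \(u\)
on \(D\) by the choice of \(\Phi\). On \(K_1\) we have
\(|\xi|=O(e^{-(1+4\beta)L})\), which gives the required error.

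\medskip
\emph{Degree.}
Let \(\omega\) be a smooth form representing \(c_1(H)\), and let
\(\omega_0\) be the Fubini--Study form of mass one on \(\Pone\). The forms
\(\Phi^*\omega\) and \(\Phi'^*\omega\) are exact, because \(U\) and \(U'\)
have no compact component. By the K\"unneth formula,
\(G_i^*\omega-e_i\omega_0\) is exact. Fix primitives of these forms, and
cut \(\Sigma\) along the curves \(h=-2\alpha\) and \(h=2\beta\). By Cauchy's
estimates, the functions \(\xi,x,y,\xi'\) and the map \(t\) into \(\Pone\)
have uniformly bounded derivatives along the cuts. Stokes' theorem gives
\[
 \deg s\leq\sum_ie_i\int_{A_i}t^*\omega_0+O(1)\leq\sum_ie_iN_i+O(1),
\]
where \(A_i\) is the \(i\)-th annulus of \(A\).
\end{proof}

\section{The contours and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let \(D\) be an invariant divisor containing the prescribed jets. Fix
\(0<\delta<1\) and \(\gamma_1>\gamma(u)\). Choose an invariant
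\(\varphi\in C_c^\infty(\Omega)\), at least one near \(K\), with
\(\frac1{2\pi}\int|d\varphi|^2<\capa(K,\Omega)+\delta\). Let \(K_1\) be an
invariant smoothly bounded compact neighborhood of \(K\) near which
\(\varphi\geq1\).

Apply Lemma~\ref{lem:bridge} on each component of \(\Omega\). Let \(Z\) be
the union of the resulting discrete sets and their conjugates. Choose
nonempty invariant open sets \(\Omega_0\Subset\Omega_1\Subset\Omega\), with
real-analytic boundaries disjoint from \(Z\), such that \(\Omega_0\)
contains \(B(\R)\), \(D\) and the support of \(\varphi\). By (TA) and
Lemma~\ref{lem:bridge}(2), there is an algebraic section \(u'\) joined to
\(u\) by bridges of order one along \(\partial\Omega_1\). Let \(e_0\) bound
their degrees. We now make the flux through \(\partial\Omega_1\) small.

Center a small closed disk at one point of each component of
\(\partial\Omega_0\), in conjugate pairs. Take the disks so small that their
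union \(T\) satisfies \(\capa(T,\Omega_1)<\delta/e_0\). The part of
\(\partial\Omega_0\) outside the interior of \(T\) is a union of closed
arcs. Enclose these arcs in thin Jordan domains
\(\Delta_j\Subset\Omega_1\), again in conjugate pairs, with real-analytic
boundaries and disjoint closures. We require that the closures avoid \(Z\),
\(B(\R)\), \(D\) and the support of \(\varphi\). Put
\[
 S=\Omega_1\setminus\bigcup_j\overline{\Delta_j}.
\]
Lemma~\ref{lem:bridge}(1) gives a bridge starting at \(u\) near each
\(\overline{\Delta_j}\), with ratio \(e_j/m_j<\gamma_1\). Near
\(\overline{\Delta_j}\), redefine \(u'\) to be the other end of this bridge.
All bridges are chosen on one member of each conjugate pair and then
conjugated.

If some components of \(S\) miss \(K_1\), add small disks in them to both
\(K_1\) and \(T\), invariantly. For small enough disks we retain
\[
 \capa(K_1,S)<\capa(K,\Omega)+\delta,\qquad \capa(T,\Omega_1)<\delta/e_0 .
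\]
Let \(h\) and \(h_T\) be the extremal functions of \((K_1,S)\) and
\((T,\Omega_1)\). On \(S\setminus(\overline{\Omega_0}\cup K_1)\) the
function \(h\) is harmonic. Each boundary point of this set lies in
\(\partial S\), where \(h=0\), or in \(T\), where \(h_T=-1\). So
\(h_T\leq h\leq0\) on this set. Both functions vanish on
\(\partial\Omega_1\). The sum of the \(c_i\) over \(\partial\Omega_1\) is
therefore at most \(\capa(T,\Omega_1)\), and
\[
 \sum_i\frac{c_ie_i}{m_i}\leq\gamma_1\bigl(\capa(K,\Omega)+\delta\bigr)+\delta .
\]

Apply Proposition~\ref{prop:glue}. Since \(K\) lies in the interior of
\(K_1\), Cauchy's estimates bound the \(C^r(K)\) error by \(O(e^{-L})\).
Take \(L=\log(1/\varepsilon)+O(1)\). Letting \(\delta\to0\) and
\(\gamma_1\to\gamma(u)\) sufficiently slowly as \(\varepsilon\to0\) proves
Theorem~\ref{thm:main}.

\section{Lower bounds for the degree}\label{sec:lower}

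The first lemma counts zeros of a rational function from its values on a
compact set. The compact set may have empty interior, as \(B(\R)\) does.

\begin{lemma}\label{lem:scalar}
Let \(W\subset\Sigma\) be open, and let \(h\) be a bounded subharmonic
function on \(W\) with Riesz measure \(\nu\). Suppose that \(h\) has the
constant value \(h_0\) on a compact set \(K'\subset W\). For \(L\) in a
sequence tending to infinity, let \(f_L\) be holomorphic on \(W\), with
\(L^{-1}\log|f_L|\to h\) in \(L^1_{\rm loc}\). Let \(R_L\) be rational
functions on \(\Sigma\) such that \(|R_L-f_L|\leq e^{(h_0-\delta)L}\) on
\(K'\), where \(\delta>0\) is fixed. Then
\(\liminf L^{-1}\deg R_L\geq\nu(K')\).
\end{lemma}

\begin{proof}
We may assume that \(\nu(K')>0\) and that \(L^{-1}\deg R_L\) converges to a
finite limit. Let \(\nu^0_L\) and \(\nu^\infty_L\) be the divisors of zeros
and poles of \(R_L\), divided by \(L\). We may also assume that they
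converge weakly to measures \(\nu^0\) and \(\nu^\infty\). It suffices to
show that \(\nu^0\geq\nu|_{K'}\) on each coordinate disk \(\Delta\Subset W\).

Write \(I\nu'\) for the potential of a measure \(\nu'\) with respect to a
Green kernel of the compact surface \(\Sigma\). This kernel is bounded
above, and
\[
 L^{-1}\log|R_L|=\kappa_L+I\nu^0_L-I\nu^\infty_L
\]
for a constant \(\kappa_L\in[-\infty,\infty)\). The left side is bounded
above on \(K'\), and \(\nu|_{K'}\) has bounded potential. Integration
against \(\nu|_{K'}\) shows that \(\kappa_L\) is bounded above. Add to
\(I\nu_L^\infty\) a multiple of a fixed smooth potential of the area form on
\(\Delta\), so as to obtain a subharmonic function \(\pi_L\) with Riesz
measure \(\nu_L^\infty\). Then \(\pi_L\) converges in \(L^1\) to a
subharmonic function \(\pi\). The functions
\[
 v^1_L=\pi_L+\frac{\log|f_L|}L,\qquad
 v^2_L=\pi_L+\frac{\log|R_L|}L,\qquad
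 v^3_L=\pi_L+\frac{\log|R_L-f_L|}L
\]
are subharmonic and uniformly bounded above on \(\Delta\). Along a
subsequence they converge to \(v^1=\pi+h\), \(v^2\) and \(v^3\), where the
last two may be identically \(-\infty\). The triangle inequality gives
\(\max(v^1,v^3)=\max(v^2,v^3)\). Hence \(v^2=\pi+h>-\infty\) on the finely
open set \(O=\{v^1>v^3\}\).

On \(K'\cap\Delta\) we have \(v_L^3\leq\pi_L+h-\delta\). By the envelope
theorem, \(O\) contains \(K'\cap\Delta\) up to a polar set, which is
\(\nu\)-null. If \(O\) is empty there is nothing to prove. Otherwise \(v^2\)
has Riesz measure \(\nu^0\).

Locally bounded subharmonic functions that agree on a finely open Borel set
have the same Riesz measure on that set \cite[\S4]{BT}. Apply this to
\(\max(v^2,-j)\) and \(\max(\pi,-j)+h\) on
\(O_j=O\cap\{v^2>-j\}\cap\{\pi>-j\}\). For \(j\geq i\), the Riesz measure of
\(\max(v^2,-j)\) is thus at least \(\nu|_{O_i}\). Letting \(j\to\infty\) and
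then \(i\to\infty\) gives \(\nu^0\geq\nu|_O\).
\end{proof}

\begin{proposition}\label{prop:test}
Let \(s_0\) be an algebraic section over \(k\), and let
\(W_0\Subset\Omega\) be an invariant open set containing \(K\cup B(\R)\).
Let \(0<\theta<\max\{\mu(X),n/a(X)\}\capa(K,\Omega)\). For large \(L'\) there
are equivariant holomorphic sections \(u_{L'}\) over \(W_0\), tending
uniformly to \(s_0\), with the following property. Every algebraic section
over \(k\) within \(3e^{-L'}\) of \(u_{L'}\) on \(K\) has degree greater
than \(\theta L'\).
\end{proposition}

\begin{proof}
Choose an invariant smoothly bounded \(W\) with
\(W_0\Subset W\Subset\Omega\), and a spray \(\Phi\) around \(s_0\) over a
neighborhood of \(\overline W\) as in Lemma~\ref{lem:spray}. Let \(h\) and
\(\nu\) be the extremal function and equilibrium measure of \((K,W)\), so
that \(\nu(K)\geq\capa(K,\Omega)\). Fix a small \(\delta>0\) and write
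\(L'=(1+3\delta)L\).

The measure \(\nu\) is inner regular and does not charge polar sets. For any
finite set \(Z\), we can therefore choose an invariant compact
\(K'\subset K\setminus Z\) such that
\[
 h=-1\text{ on }K',\qquad K'\setminus B(\R)\text{ is compact},\qquad
 \nu(K')>\capa(K,\Omega)-\delta>0 .
\]
We always include in \(Z\) the points with singular fiber and the points of
\(\overline W\) where \(\Phi\) is not regular. There are two constructions,
one for each term of the maximum.

\medskip
\emph{The multiplicity bound.}
Let \(0<\mu_1<\mu(X)\). By cohomology and base change at a very general
point of \(\Sigma\), some power \(H^q\) has a section on \(X_{\C(\Sigma)}\)
whose multiplicity \(j\) at \(s_0\) exceeds \(\mu_1q\). Pass to a power so
that \(H^q\) also has a section not vanishing at \(s_0\). Let \(\varphi\) be
the ratio of the two sections. They both extend to sections of
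\(H^q\otimes p^*\cO(E)\) on \(\cX_\C\) for a fixed divisor \(E\). Hence
\(\deg(\varphi\circ s)\leq q\deg s+O(1)\) whenever the denominator is not
identically zero along \(s\). Outside a finite subset of \(\overline W\),
\[
 \varphi(\Phi(z,\xi))=P_z(\xi)+O(|\xi|^{j+1}),
\]
where \(P_z\neq0\) is homogeneous of degree \(j\). Choose \(v\in\R^n\) such
that \(P_z(v)\) is not identically zero on any component of \(W\). Include
the finite exceptional set in \(Z\). With \(Q_L\) as in
Lemma~\ref{lem:weights}(2), put
\[
 \xi_L=e^{-\delta L}Q_Lv,\qquad u_{L'}(z)=\Phi(z,\xi_L(z)).
\]
By Hartogs' lemma, \(\xi_L\to0\) uniformly on \(W_0\), and
\(|\xi_L|\leq e^{-(1+\delta-o(1))L}\) on \(K'\).

Suppose that \(s_L\) is within \(3e^{-L'}\) of \(u_{L'}\) on \(K\). On
\(K'\) we have \(s_L=\Phi(z,\xi_L+O(e^{-(1+3\delta)L}))\). For large \(L\)
it follows that
\[
 |\varphi\circ s_L-P_z(\xi_L)|\leq e^{-(j(1+\delta)+\delta)L}
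 \quad\text{on }K'.
\]
On \(W_0\setminus Z\), the functions \(L^{-1}\log|P_z(\xi_L)|\) converge in
\(L^1_{\rm loc}\) to \(j(h-\delta)\), which equals \(-j(1+\delta)\) on
\(K'\). Lemma~\ref{lem:scalar} gives
\(\deg(\varphi\circ s_L)\geq(j\nu(K')-o(1))L\). Thus
\(\deg s_L\geq(\mu_1\nu(K')-o(1))L\). Taking \(\mu_1\) close to \(\mu(X)\)
and \(\delta\) small settles the case \(\theta<\mu(X)\capa(K,\Omega)\).

\medskip
\emph{A separated family of sections.}
For the other case we construct reduced invariant divisors on \(K'\)
inductively, starting from zero. Suppose that the current divisor \(D\) has
degree at most \(\nu(K')L\). Since
\(\int_{K'}\cG(z,a)\,d\nu(z)\geq h(a)\geq-1\), the maximum of
\(\sum_{a\in D}\cG(\cdot,a)\) on \(K'\) is at least \(-L\). Let \(z_i\) be a
point where it is attained. Apply Lemma~\ref{lem:weights}(1) to \(D\), or to
\(D+[\sigma z_i]\) if \(k=\R\) and \(z_i\) is nonreal. In the latter case
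\(\cG(z_i,\sigma z_i)\) is bounded below, as \(K'\setminus B(\R)\) is
compact. After normalization we get a holomorphic function \(\ell_i\)
vanishing on that divisor, with
\[
 \ell_i(z_i)=1,\qquad |\ell_i|=O(1)\text{ on }K',\qquad
 |\ell_i|=O(e^L)\text{ on }W_0 .
\]
Add \(z_i\) and its conjugate to \(D\). The process stops at a divisor \(D\)
of degree \(N=\nu(K')L+O(1)\).

Put \(\eta=e^{-\delta L}\), \(\lambda=e^{-(1+\delta)L}\) and
\(\varpi=[k:\R]\). Let each \(c_i\) range over the vectors of \(\C^n\), or
of \(\R^n\) if \(z_i\) is a real point, whose real coordinates are multiples
of \(\eta\) in \([0,1]\). Define
\[
 \xi_c=\lambda\sum_i\bigl(c_i\ell_i+\overline{c_i\ell_i\circ\sigma}\bigr),
 \qquad u_c(z)=\Phi(z,\xi_c(z)),
\]
omitting the conjugate term over \(\C\). There are at least
\(\eta^{-\varpi nN}\) such sections, and they tend uniformly to \(s_0\) on
\(W_0\). On \(D\) we have \(|\xi_c|=O(N\lambda)\). If \(i\) is the first
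index with \(c_i\neq c'_i\), then
\(|\xi_c(z_i)-\xi_{c'}(z_i)|\geq\lambda\eta\).

\medskip
\emph{The dimension of the set of values.}
Suppose that every \(u_c\) is within \(3e^{-L'}=o(\lambda\eta)\), on \(K\),
of a section of degree at most \(d=\theta L'\). By homogeneity in \(H\), we
may assume that \(H\) embeds \(\cX\) in \(\PP^r\). Fix a line bundle
\(\mathcal L\) on \(B\) of degree \(d+O(1)\), at least \(d+2g(B)\). If
\(\deg s\leq d\), then \(\mathcal L\otimes s^*H^{-1}\) is globally
generated. So \(s\) is given by a tuple \(F\in H^0(B,\mathcal L)^{r+1}\)
that satisfies the equations of \(X\subset\PP^r_{k(B)}\) and vanishes at no
point of \(D\). Conversely, each such tuple defines a section of degree at
most \(\deg\mathcal L\).

Embed \(\PP^r(\C)\) in a Euclidean space by sending a line to its Hermitian
projector. The values of all these sections on \(D\) then form a
semialgebraic set \(\Lambda\subset\R^J\), with \(J=O(L)\). We claim that,
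for every rational \(t>a(X)\),
\begin{equation}\label{eq:dimension}
 \dim\Lambda\leq\varpi\max\{(n-1)N,\ td+O(1)\}.
\end{equation}
Consider a reduced irreducible component of the scheme of complex sections
of degree at most \(\deg\mathcal L\). If it dominates no fiber over \(D\),
its image in \(\prod_{z\in D}X_z\) has dimension at most \((n-1)N\).
Otherwise \(s^*T_p\) is generically generated for a general member \(s\), so
the component has dimension at most \(h^0(s^*T_p)\leq\deg s^*T_p+n\). In this
case the general member does not lie in a fixed effective divisor that
represents a multiple of \(K_X+tH\) on the generic fiber. This gives
\(\deg s^*T_p\leq t\deg s+O(1)\). Passing to \(k\)-points proves
\eqref{eq:dimension}.

\medskip
\emph{Counting.}
Introduce variables for the numbers \(|F(z)|^{-2}\), \(z\in D\). The
intersection of \(\Lambda\) with any affine subspace is then a continuous
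image of a real algebraic set defined by equations of bounded degree in
\(O(L)\) variables. By Milnor's bound \cite{Milnor} it has at most
\(e^{O(L)}\) connected components.

Take a cubical grid whose mesh is a small fixed multiple of
\(\lambda\eta\). The values of the approximants of the \(u_c\) lie in
distinct cubes, inside a box that is \(O(N/\eta)\) cubes wide. Translate the
grid so that \(\Lambda\) meets no face of codimension greater than
\(\dim\Lambda\). In a cube meeting \(\Lambda\), take a minimal face meeting
\(\Lambda\). Its relative interior contains a connected component of the
intersection of \(\Lambda\) with the affine span of that face. The number
of such spans meeting the box is at most \(2^JO(N/\eta)^{\dim\Lambda}\), and
each face lies in at most \(2^J\) cubes. Therefore
\[
 \eta^{-\varpi nN}\leq e^{O(L)}\,O(N/\eta)^{\dim\Lambda}.
\]
Since \(\log(1/\eta)=\delta L\), we obtain
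\(\dim\Lambda\geq(1-o(1))\varpi nN\). By \eqref{eq:dimension},
\(t\theta(1+3\delta)\geq n\nu(K')-o(1)\). If
\(\theta<(n/a(X))\capa(K,\Omega)\), this is false for \(t\) close to
\(a(X)\), small \(\delta\) and large \(L\). So one of the \(u_c\) has the
required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The space \(\cS\) is completely metrizable. For \(\theta\) as in
Proposition~\ref{prop:test} and \(L_0>0\), consider the set of \(u\in\cS\)
for which some \(L'>L_0\) satisfies
\[
 \inf\bigl\{\sup\nolimits_K\operatorname{dist}(u,s):\ \deg s\leq\theta L'\bigr\}
 >e^{-L'} .
\]
This set is open. To see that it is dense, start from any element of
\(\cS\) and any \(W_0\). Approximate the element on \(\overline{W_0}\) by an
algebraic section \(s_0\), using (TA). Then approximate a section
\(u_{L'}\) of the proposition by an algebraic section, on a large compact
subset of \(W_0\) containing \(K\), with error below \(e^{-L'}\). The
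restriction of this algebraic section to \(\Omega\) lies in the set. The
intersection over countably many \(\theta\) and \(L_0\) gives the lower
bound.

For \(\gamma_1>\gamma(X)\), the set \(\{\gamma<\gamma_1\}\) is nonempty and
Zariski open in \(\cX^\circ\). The sections whose graph meets it over a
given component of \(\Omega\) form an open subset of \(\cS\). This subset is
dense, by perturbation along a spray with a small parameter in \(\R^n\),
followed by (TA). Hence a generic \(u\) has \(\gamma(u)=\gamma(X)\), and
Theorem~\ref{thm:main} gives the upper bound.
\end{proof}

\section{Exact rates}\label{sec:exact}

An \(m\)-curve deforms to pass through a general point, and its
anticanonical degree is at least \(nm\). Hence
\(\gamma(X)\geq\max\{\mu(X),n/a(X)\}\). By Theorem~\ref{thm:lower}, it
remains to prove the opposite inequality in the three cases of
Theorem~\ref{thm:exact}. Very free curves suffice in the first two. The
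third requires \(m\)-curves with \(m\to\infty\).

\begin{lemma}\label{lem:comb}
Let \(Y\) be a smooth quasi-projective variety of dimension \(n\geq3\).
Suppose that finitely many free rational curves of degree \(e\) pass through
\(y\in Y\), with nonzero derivatives in distinct directions. Let \(V\) be
the blowup of \(\PP(T_yY)=\PP^{n-1}\) at these directions. Suppose that
\(V\) carries a free rational curve of degree \(d\) in \(\PP^{n-1}\) whose
intersection number \(M\) with the whole exceptional divisor exceeds \(d\).
Then \(Y\) has an \((M-d)\)-curve at \(y\) of degree \(eM\).
\end{lemma}

\begin{proof}
\emph{The linear problem.}
Put \(m=M-d\). After a general deformation, the free curve
\(R\colon\Pone\to V\) meets the exceptional divisor transversally at
distinct points \(a_1,\ldots,a_M\in\C\). Let \(g_i\) be the given curve in
\(Y\) that corresponds to \(a_i\), with \(g_i(0)=y\) and \(v_i=g_i'(0)\).
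Write \(R=[P]\), where \(P\) is a \(T_yY\)-valued polynomial of degree \(d\)
without zeros. Then \(P(a_i)\in\C^\times v_i\), and
\begin{equation}\label{eq:linear}
 \frac{P(z)}{\prod_i(z-a_i)}=\sum_i\frac{r_iv_i}{z-a_i},\qquad r_i\neq0 .
\end{equation}
This function vanishes to order \(m\) at \(\infty\).

Let \(\Psi(a,r)\in\C^{nm}\) list the coefficients of
\(z^{-1},\ldots,z^{-m}\) in the right side of \eqref{eq:linear}. We claim
that \(\Psi\) is a submersion at the given point. A vector
\((\dot a,\dot r)\) in the kernel of its differential gives a variation
\(\dot P\) of degree less than \(d\). To first order, the varied polynomial
still takes a value in \(\C v_i\) at the varied point \(a_i\). So \(\dot P\)
defines a section of \(R^*T_V\) that vanishes at \(\infty\). If this section
is zero, then \(\dot P\) is a constant multiple of \(P\), hence zero.
Transversality then gives \(\dot a=0\), and so \(\dot r=0\). As \(R\) is
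free, the kernel has dimension at most
\[
 h^0(R^*T_V(-1))=-K_V\cdot R=nd-(n-2)M=2M-nm .
\]
This proves the claim.

\medskip
\emph{Smoothing.}
Consider the flat family of curves
\(C_{a,q}=\{(z-a_i)t_i=q_i,\ 1\leq i\leq M\}\) in \((\Pone)^{M+1}\). The
curve \(C_{a,0}\) is a comb. Map its handle to \(y\) and its \(i\)-th tooth
by \(g_i(t_i)\). Since the \(g_i\) are free, the pullback of \(T_Y\),
twisted down by the point \(z=\infty\), has no \(H^1\). These maps therefore
extend to a local holomorphic family \(f_{a,q}\colon C_{a,q}\to Y\) with
\(f_{a,q}(\infty)=y\).

The derivative of this family in \(q_i\) at \(q=0\) is a meromorphic map
from the handle to \(T_yY\) that vanishes at \(\infty\). Substituting
\(t_i=q_i/(z-a_i)\) near the node shows that its only principal part is
\(v_i/(z-a_i)\). In coordinates centered at \(y\), the maps
\(\epsilon^{-1}f_{a,\epsilon r}\) thus converge near \(z=\infty\) to
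\eqref{eq:linear} as \(\epsilon\to0\), locally uniformly in \((a,r)\).

Fix a small \(\epsilon\neq0\). By the claim and the implicit function
theorem, there is a nearby \((a,r)\) at which the first \(m-1\) coefficients
of \(f=f_{a,\epsilon r}\) vanish and the first \(m\) coefficients vary
submersively. The source of \(f\) is \(\Pone\), its degree is \(eM\), and it
is constant on \(m[\infty]\). The sections of \(f^*T_Y(-m[\infty])\)
generate its fiber at \(\infty\). Hence \(H^1(f^*T_Y(-m-1))=0\), and it
remains only to exchange \(0\) and \(\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Flag varieties.}
Take \(G\) simply connected, with Borel subgroup \(B_0\subset P\). We use
three properties of the cascade \cite{Kostant}. Its roots \(\beta\) are
strongly orthogonal, and the product of their reflections is the longest
element \(w_0\). The sum \(f=\sum f_\beta\) of the corresponding negative
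root vectors has an open \(B_0\)-orbit in \(\mathfrak g/\mathfrak b_0\).

Consider the curve \(g(t)=\exp(tf)B_0\) in \(G/B_0\). A computation in the
commuting copies of \(\mathrm{SL}_2\) shows that it has degree
\(e=\sum\langle\lambda,\beta^\vee\rangle\) for the pullback of \(H\), and
that \(g(t)\in B_0w_0B_0/B_0\) for \(t\neq0\). Its \(B_0\)-translates fix
\(g(0)\) and sweep out the open cell. So its image in \(G/P\) is very free,
and \(\gamma(X)\leq e\).

A \(B_0\)-eigenvector \(\tau\) among the sections of \(H\) has no zero on
the open cell. Thus \(g^*\tau\) vanishes to order \(e\) at \(0\). The
leading form of \(\tau\) at \(g(0)\) is a \(B_0\)-eigenfunction on
\(\mathfrak g/\mathfrak b_0\), so it does not vanish at \(g'(0)=f\). Hence
\(\tau\) has multiplicity \(e\) at \(g(0)\). As \(G/B_0\to G/P\) is smooth,
we get \(\mu(X)\geq e\).

\medskip
\emph{Complete intersections of large index.}
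At every point there is a tangent hyperplane that does not contain the
fiber, so \(\mu(X)\geq2\). Let \(d_i\geq2\) be the degrees of the equations.
The hypothesis means that \(n\geq n_0=2\sum(d_i-1)-1\). A smooth linear
section of dimension \(n_0\) is a conic if \(n_0=1\). Otherwise it contains
a very free conic, by Bonavero and H\"oring \cite[Corollary~1.2]{BH}. The
linear section has ample normal bundle, so the conic is also very free in
the fiber. Hence \(\gamma(X)\leq2\).

\medskip
\emph{Cremona transformations.}
For the last case, fix \(q\) points of \(\PP^{n-1}\). For \(n\geq4\) take
\(q=n+4\) very general points. For \(n=3\) take the \(q=9\) base points of a
general pencil of cubics, all of whose members are irreducible. In both
cases \(q\geq n^2/(n-2)\). After any sequence of standard Cremona
transformations centered at \(n\) of the points, any \(n\) points remain
independent. For very general points this holds because the transformations
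act birationally on configurations \cite[Chapter~VI]{DO}. For \(n=3\) it
holds because a pencil of irreducible cubics is carried to another such
pencil. Each transformation is an isomorphism in codimension one between the
blowups, so it transports general free curves and preserves their
anticanonical degree.

Start with a line through one of the points. It has \(nd-(n-2)M=2\). For any
curve satisfying this equation, the sum \(M'\) of its \(n\) smallest
multiplicities is at most \(nM/q<d\). The transformation centered at the
corresponding points changes the degree to \(d+(n-2)(d-M')>d\). The centers
depend only on numerical data, so we may start from the configuration that a
given sequence of transformations carries to ours. Our blowup thus has free
curves with \(nd-(n-2)M=2\) and \(d\to\infty\). For these curves
\(M/(M-d)\to n/2\).

It now suffices to find one hypersurface with free curves of degree
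\(e=2/\iota\) in its smooth locus, passing through a point \(y\) in these
\(q\) directions. Indeed, Lemma~\ref{lem:comb} then gives \(m\)-curves whose
ratios of degree to \(m\) tend to \(n/\iota\). Each of them deforms to a
general hypersurface, by the vanishing of \(H^1\). Therefore
\(\gamma(X)\leq n/\iota=n/a(X)\).

\medskip
\emph{The hypersurfaces.}
Use coordinates \((x_0,x_1,x')\) with \(x'\in\C^n\), and let
\(y=[1:0:0]\). For \(n\geq4\) we have \(q<\binom{n+1}2\). So a smooth
quadric contains the \(q\) points, and they impose independent conditions on
quadrics. Forms of degree at least three vanishing at all the points can
then have any differential at a given one. To see this, multiply a linear
form vanishing at that point by a form that vanishes at the other points but
not at it.

For \(\iota=2\), choose forms \(f_j\) of degree \(j\), for \(2\leq j\leq n\),
that vanish at the points with independent differentials. Take the
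hypersurface
\[
 x_0^{n-1}x_1+\sum_{j=2}^nx_0^{n-j}f_j(x')=0 .
\]
For each point \([v]\) it contains the line \(t\mapsto[1:0:tv]\). Along this
line the differential of the equation is the map
\(\cO(1)^n\to\cO(n)\) given by \(1,t,\ldots,t^{n-1}\). It is surjective with
trivial kernel. So the line lies in the smooth locus and is free.

For \(\iota=1\), choose cubics \(f_0,\ldots,f_{n-2}\) that vanish at the
points with independent differentials. When \(n=3\), use the pencil. Choose
a quadratic form \(Q\) that is nonzero at the points, and scale their
representatives \(v\) so that \(Q(v)=1\). The hypersurface
\[
 \bigl(x_0x_1-Q(x')\bigr)\bigl(x_0^{n-1}+x_1^{n-1}\bigr)
 +\sum_{l=0}^{n-2}x_0^lx_1^{n-2-l}f_l(x')=0
\]
contains the conics \(t\mapsto[1:t^2:tv]\). Along each conic the
differential of the equation is the map
\(\cO(4)\oplus\cO(2)^{n-1}\to\cO(2n+2)\) given by
\[
 1+t^{2n-2},\quad t^2,\quad t^4,\quad\ldots,\quad t^{2n-2}.
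\]
Twist by \(\cO(-1)\) and take global sections. The last \(n-1\) summands
give \(t^2,\ldots,t^{2n-1}\). Modulo these monomials, the first gives
\(1,t,t^{2n},t^{2n+1}\). The map on sections is thus bijective. Hence the
conic lies in the smooth locus, and its normal bundle \(\mathcal N\) has
\(H^1(\mathcal N(-1))=0\), so it is free. In both cases the tangent
directions at \(y\) are the given points.
\end{proof}

\section*{Origin of the method}

Substituting a high power of the coordinate into a family of disks is
familiar from the approximate Riemann--Hilbert method \cite{FG}. Gluing
sprays by a Cousin splitting is standard in Oka theory
\cite[Chapter~5]{Forstneric}. An, Du, Guo, Wang and Xie combine scalar
substitution in families of rational curves with such a gluing to prove that
rationally connected projective manifolds are Oka \cite{ADGWX}, following a
strategy that they credit to OpenAI's preprint on K3 surfaces. The families
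along circles in Lemma~\ref{lem:bridge} come from Koll\'ar's theorem
\cite{KollarLocal}. The lower bounds adapt the classical use of lacunary
series \cite{LT} and Vitushkin's entropy estimate \cite{YC}. The additions
here are the weighted gluing with \(m\)-curves, the choice of contours that
yields the capacity, the lower bounds for nonlinear fibers, and the
computation of \(\gamma\).

\end{document}
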